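\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\newcommand{\real}{\mathbf{R}}
\newcommand{\complex}{\mathbf{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vare}{\varepsilon}
\newcommand{\ba}{\mathcal{BA}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ito}[1]{\|S|(#1,W)\|_p}
\newcommand{\mult}[1]{\|T_{#1}\otimes S\|_p}
\DeclareMathOperator{\umd}{UMD}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Even multipliers and martingale transforms]
{On even multipliers and martingale transforms: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Geiss, Montgomery-Smith and Saksman showed that the real part of the
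Beurling-Ahlfors transform has norm $\umd_p(X)$ on $L^p_X(\real^2)$. They also
showed that all non-trivial smooth even homogeneous multipliers, and all
non-trivial symmetric transforms of stochastic integrals, have norms linearly
equivalent to this constant. We give a short proof of their theorem in its
general form, for operators between Banach spaces. The upper bounds for
multipliers come from an exact identity for finite sums of vectors with random
signs, and the lower bounds from testing on Rademacher functions. Neither uses
stochastic calculus, Bellman functions, spherical harmonics or transference to
the torus.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}\label{se:intro}

Let $X$ be a real Banach space and $p\in(1,\infty)$. The UMD-constant
$\umd_p(X)$ is the least $c\in[0,\infty]$ such that
\[
  \Big\|\sum_{k=1}^n\alpha_kD_k\Big\|_{L^p_X}
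  \le c\,\Big\|\sum_{k=1}^nD_k\Big\|_{L^p_X}
\]
for all martingale difference sequences $(D_k)_{k=1}^n$ in $L^p_X$ and all signs
$\alpha_k$. It is classical that Walsh-Paley martingales already give the same
constant (\cite{Maurey}, \cite[Theorem 4.2.5]{HNVW}), and as in \cite{GMS} we work
with these. By the theorems of Burkholder \cite{Burk83} and Bourgain \cite{Bou},
$\umd_p(X)$ is finite exactly when the Hilbert transform is bounded on
$L^p_X(\real)$. Their estimates lose a square in each direction, and Lorist and
van Neerven \cite{LN} recently showed that both losses are unavoidable. For the
Beurling-Ahlfors transform
\[
  \ba f(z):=-\frac1\pi\,\mathrm{p.v.}\!\int_{\complex}\frac{f(w)}{(z-w)^2}\,dw
\]
(the integral being with respect to area), Geiss, Montgomery-Smith and Saksman
found an identity.

\begin{theorem}[{\cite[Theorem 1.1]{GMS}}]\label{th:intro}
If $X$ is a real Banach space and $1<p<\infty$, then
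\[
  \umd_p(X)=\|\mathrm{Re}(\ba)\|_{L^p_X(\real^2)\to L^p_X(\real^2)}
           =\|\mathrm{Im}(\ba)\|_{L^p_X(\real^2)\to L^p_X(\real^2)}.
\]
\end{theorem}

Burkholder \cite{Burk84} proved that $\umd_p(\real)=\max\{p-1,1/(p-1)\}$, so this
is the value of both norms in the scalar case. Theorem \ref{th:intro} is a special
case of the main result of \cite{GMS}, restated as Theorem \ref{th:main} below.
That result covers all smooth even homogeneous multipliers, symmetric transforms
of stochastic integrals, and operators $S:X\to Y$ in place of the identity of $X$.
The aim of this paper is a simpler proof of the whole of it.

In \cite{GMS} the lower bound for multipliers is obtained on the torus, from de
Leeuw's theorem and an extension of a lemma of Bourgain. For the upper bound,
second order Riesz transforms are represented by It\^o integrals of heat
extensions, as in \cite{BM}. These integrals are approximated by Gaussian
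martingales, which in turn are compared with Walsh-Paley martingales. General
symbols then require an expansion into spherical harmonics.

Other routes to the upper bound are known. Ba\~nuelos and Bogdan \cite{BB}
estimated, in the scalar case, the multipliers with symbols
\begin{equation}\label{eq:levy}
  \frac{\int\phi(y)\sin^2\ip{\xi}{y}\,d\nu(y)}{\int\sin^2\ip{\xi}{y}\,d\nu(y)}
\end{equation}
by means of compound Poisson processes and differential subordination.
Yaroslavtsev \cite{Y1,Y2} extended this to UMD-spaces, using Burkholder functions
and weak differential subordination of purely discontinuous martingales. Pott and
Stoica \cite{PS} obtained linear bounds for even Calder\'on-Zygmund operators
through dyadic shifts and Bellman functions.

Our proof of the upper bound starts from a finite identity. Fix
$y_1,\dots,y_n\in\real^d$ and let $Z=\vare_1y_1+\dots+\vare_ny_n$ with random signs
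$\vare_k$. Lift $f$ to $f(x+Z)$, apply a martingale transform in the signs,
translate back and take the expectation. The result is a Fourier multiplier applied
to $f$, and its symbol is a combination of the functions
\[
  \sin^2\ip{\xi}{y_k}\prod_{j>k}\cos^2\ip{\xi}{y_j}
\]
with the coefficients of the transform. Its norm is at most the UMD-constant by
the very definition of that constant. If the $y_k$ are then drawn independently at
random, a geometric series produces \eqref{eq:levy}. Finally, every smooth even
homogeneous symbol has the form \eqref{eq:levy}.

The scheme of lifting, transforming and projecting goes back to Gundy and
Varopoulos \cite{GV}. The closest model for our use of it is \cite{BB}, which has a
precursor in McConnell's work \cite{McC}. Averages of Haar multipliers appear in
\cite{DV}, and random walk approximations of Riesz transforms in \cite{DP}. The
point here is to fix the steps of the walk \emph{before} forming the martingale.
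The martingale is then exactly of Walsh-Paley type, so that no continuous time and
no subordination theorem is needed. We do not know an earlier use of this device
for the present purpose. The representation of a smooth symbol amounts to the
classical inversion of the cosine transform (see \cite{Kol}), of which we include
a direct proof.

The lower bound keeps the idea of widely separated frequencies from
\cite{Bou,GMS}, but carries it out on a cube in $\real^d$; compare the use of
laminates in \cite{BSV}. The stochastic integrals are treated separately, by the
standard devices of symmetrization and exit times. The two-parameter constant that
organizes the argument was used in \cite{BO,Y2}.

Section \ref{se:definitions} fixes the notation and collects some elementary
facts. Section \ref{se:main} contains the statement and the proof of the theorem,
and Section \ref{se:remarks} two comments on the proof.

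%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Definitions and preliminary results}\label{se:definitions}

Throughout, $X$ and $Y$ are real Banach spaces, $S:X\to Y$ is a bounded linear
operator, $1<p<\infty$ and $d\ge2$. All norms and constants attached to $S$ may be
infinite. We write $s\sim_Ct$ for $s/C\le t\le Cs$, and $e_1,\dots,e_d$ for the
standard basis of $\real^d$.

\medskip\noindent{\bf Multipliers.}
By a \emph{symbol} we mean a bounded, measurable, real and even function $m$ on
$\real^d$. It is \emph{homogeneous} if $m(t\xi)=m(\xi)$ for $t>0$. With
$\hat f(\xi)=\int e^{-i\ip{\xi}{x}}f(x)\,dx$, the operator $T_m$ on $L^2(\real^d)$
is defined by $\widehat{T_mf}=m\hat f$. It preserves real functions. For a simple
function $f=\sum_j\mathbf 1_{E_j}x_j$, with $x_j\in X$ and $E_j$ of finite measure,
put $(T_m\otimes S)f:=\sum_j(T_m\mathbf 1_{E_j})Sx_j$. Let
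\[
  \mult{m}:=\sup\big\{\|(T_m\otimes S)f\|_{L^p_Y(\real^d)}:
  f\text{ simple},\ \|f\|_{L^p_X(\real^d)}\le1\big\}.
\]
A change of variables shows that
\begin{equation}\label{eq:linear}
  \mult{m\circ B}=\mult{m}\qquad\text{for every invertible matrix }B.
\end{equation}

The norm of $(T_m\otimes S)f$ can be computed by pairing with simple
$Y'$-valued functions $g$. By Plancherel's theorem,
\[
  \int_{\real^d}\ip{(T_m\otimes S)f}{g}\,dx=\int_{\real^d}m(\xi)h(\xi)\,d\xi,
\]
where $h\in L^1(\real^d)$ depends only on $f$, $g$ and $S$. Fubini's theorem and
dominated convergence therefore give the following principle.
\begin{itemize}
\item[(P)] \emph{A bound $\mult{m}\le c$ is preserved under averages and under
almost everywhere limits of uniformly bounded symbols.}
\end{itemize}

\medskip\noindent{\bf The Beurling-Ahlfors transform.}
For a real symmetric $d\times d$ matrix $A$ let
$m_A(\xi):=\ip{A\xi}{\xi}/|\xi|^2$. The minimum and maximum of $m_A$ are the
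extreme eigenvalues $\lambda_{\min}$ and $\lambda_{\max}$ of $A$. The operator
$\ba$ is the multiplier given by $(\xi_1-i\xi_2)/(\xi_1+i\xi_2)$. Hence
$\mathrm{Re}(\ba)$ and $\mathrm{Im}(\ba)$ have the symbols $m_A$ with
\begin{equation}\label{eq:matrices}
  A=A_{\rm s}:=\begin{bmatrix}1&0\\0&-1\end{bmatrix}
  \qquad\text{and}\qquad
  A=\begin{bmatrix}0&-1\\-1&0\end{bmatrix},
\end{equation}
respectively. In dimension $d$ we let $m_0(\xi):=2\xi_1^2/|\xi|^2-1$, which is
$m_A$ for $A=\diag(1,-1,\dots,-1)$.

\medskip\noindent{\bf Martingale transforms.}
Let $\vare_0,\vare_1,\dots$ be independent symmetric random signs. A
\emph{Walsh-Paley difference sequence} has the form
$D_k=\vare_kd_k(\vare_1,\dots,\vare_{k-1})$, $k=1,\dots,n$, with $X$-valued
functions $d_k$. For $a<b$ let $\beta(a,b)$ be the least $c$ such that
\begin{equation}\label{eq:beta}
  \Big\|\sum_{k=1}^n\alpha_kSD_k\Big\|_{L^p_Y}
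  \le c\,\Big\|\sum_{k=1}^nD_k\Big\|_{L^p_X}
\end{equation}
for all such sequences and all $\alpha_k\in[a,b]$. By convexity it suffices to
test $\alpha_k\in\{a,b\}$. By definition $\umd_p(S):=\beta(-1,1)$. We have
\begin{equation}\label{eq:compare}
  \frac{b-a}{2}\,\umd_p(S)\le\beta(a,b)\le\max\{|a|,|b|\}\,\umd_p(S).
\end{equation}
The second inequality follows by scaling. For the first, given signs $\sigma_k$,
note that $\frac{b-a}2\sigma_k=\frac12(\alpha_k^+-\alpha_k^-)$ with
$\alpha_k^\pm:=\frac{a+b}2\pm\frac{b-a}2\sigma_k\in\{a,b\}$.

A constant term can be included in \eqref{eq:beta}. For a function $F$ of
$\vare=(\vare_1,\dots,\vare_n)$ put $\Delta_0F:=\E F$ and, for $1\le k\le n$,
\[
  \Delta_kF:=\E(F\mid\vare_1,\dots,\vare_k)-\E(F\mid\vare_1,\dots,\vare_{k-1}).
\]
Then $(\vare_0\Delta_kF)_{k=0}^n$ is a Walsh-Paley difference sequence in the signs
$\vare_0,\dots,\vare_n$, with sum $\vare_0F$. Since $|\vare_0|=1$,
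\begin{equation}\label{eq:constant}
  \Big\|\sum_{k=0}^n\alpha_kS\Delta_kF\Big\|_{L^p_Y}\le\beta(a,b)\,\|F\|_{L^p_X}
  \qquad\text{for }\alpha_0,\dots,\alpha_n\in[a,b].
\end{equation}

\medskip\noindent{\bf Transforms for stochastic integrals.}
Let $W$ be a standard $d$-dimensional Brownian motion and $(\mathcal F_t)$ its
augmented natural filtration. A process $U=(U^1,\dots,U^d)$ is \emph{admissible}
if each $U^k$ is adapted and left-continuous with right limits, takes its values
in a finite-dimensional subspace of $X$, and satisfies
$\int_0^T\E\|U^k_t\|^2dt<\infty$ for all $T$. For a real matrix $A=[a_{kl}]$ put
\[
  I(U):=\sum_{k=1}^d\int_0^TU^k_t\,dW^k_t,\qquad
  I_A(SU):=\sum_{k,l=1}^da_{kl}\int_0^TSU^k_t\,dW^l_t.
\]
Following \cite{GMS}, $\ito{A}$ is the least $c$ such that
$\|I_A(SU)\|_{L^p_Y}\le c\,\|I(U)\|_{L^p_X}$ for all $T\ge0$ and all admissible $U$
with $I(U)\in L^p_X$.

To pass from step processes to general ones we shall use the inequalities of
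Burkholder-Davis-Gundy and Doob \cite[Theorems IV.4.1 and II.1.7]{RY} in this
form: if $V$ is a progressively measurable $\real^d$-valued process with
$\E\int_0^T|V_t|^2dt<\infty$, then
\begin{equation}\label{eq:bdg}
  \Big\|\int_0^TV_t\cdot dW_t\Big\|_{L^p}
  \sim_{c(p)}\Big\|\Big(\int_0^T|V_t|^2dt\Big)^{1/2}\Big\|_{L^p}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The main result}\label{se:main}

\begin{theorem}[{\cite[Theorem 3.1]{GMS}}]\label{th:main}
Let $m\in C^\infty(\real^d\setminus\{0\})$, $d\ge2$, be real, even, homogeneous and
non-constant. Let $A$ be a real symmetric $d\times d$ matrix which is not a
multiple of the identity. Then there is a constant $C=C(m,A)$ such that, for all
$p\in(1,\infty)$ and all bounded operators $S:X\to Y$,
\[
  \ito{A_{\rm s}}=\umd_p(S)=\mult{m_0}\sim_C\mult{m}\sim_C\ito{A}.
\]
\end{theorem}

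We compare each of these quantities directly with $\beta(a,b)$. The upper bounds
for multipliers come first, then the lower bound, and then the stochastic
integrals. The pieces are put together at the end of the section.

\begin{lemma}\label{le:walk}
Let $y_1,\dots,y_n\in\real^d$ and $\alpha_0,\dots,\alpha_n\in[a,b]$. Then the symbol
\begin{equation}\label{eq:walk}
  m(\xi):=\alpha_0\prod_{j=1}^n\cos^2\ip{\xi}{y_j}
  +\sum_{k=1}^n\alpha_k\sin^2\ip{\xi}{y_k}\prod_{j=k+1}^n\cos^2\ip{\xi}{y_j}
\end{equation}
takes its values in $[a,b]$ and satisfies $\mult{m}\le\beta(a,b)$.
\end{lemma}

\begin{proof}
Let $Z(\vare):=\sum_{k=1}^n\vare_ky_k$ and $M:=\sum_{k=0}^n\alpha_k\Delta_k$. For a
function $f$ on $\real^d$ define
\[
  F_x(\vare):=f(x+Z(\vare)),\qquad G(x,\vare):=(MF_x)(\vare),\qquad
  Tf(x):=\E\,G(x-Z(\vare),\vare).
\]
For simple $X$-valued $f$, Jensen's inequality, translation invariance and
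\eqref{eq:constant} give
\begin{align*}
  \int_{\real^d}\|STf(x)\|^p\,dx
  &\le\E\int_{\real^d}\|SG(x,\vare)\|^p\,dx\\
  &\le\beta(a,b)^p\,\E\int_{\real^d}\|f(x+Z(\vare))\|^p\,dx
   =\beta(a,b)^p\,\|f\|_{L^p_X}^p.
\end{align*}

It remains to see that $T=T_m$. Since $T$ is a finite linear combination of
translations, its symbol is found by applying it to $f(x)=e^{i\ip{\xi}{x}}$. Then
$F_x=f(x)w$ with $w:=e^{i\ip{\xi}{Z}}$, and so $Tf=\E(\overline w\,Mw)\,f$. The
$\Delta_k$ are orthogonal projections, whence
\[
  \E(\overline w\,Mw)=\sum_{k=0}^n\alpha_k\,\E|\Delta_kw|^2.
\]
By independence, $\Delta_0w=\prod_{j}\cos\ip{\xi}{y_j}$ and, for $k\ge1$,
\[
  \Delta_kw=\Big(\prod_{j<k}e^{i\vare_j\ip{\xi}{y_j}}\Big)\,
  i\vare_k\sin\ip{\xi}{y_k}\prod_{j>k}\cos\ip{\xi}{y_j}.
\]
Thus the symbol is \eqref{eq:walk}. It lies in $[a,b]$ because
$\sum_k\E|\Delta_kw|^2=\E|w|^2=1$.
\end{proof}

Averaging over the steps gives the symbols of Ba\~nuelos and Bogdan.

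\begin{proposition}\label{pr:ratio}
Let $\nu$ be a finite Borel measure on $\real^d$ and $\phi:\real^d\to[a,b]$ a Borel
function. Put
\[
  u(\xi):=\int\phi(y)\sin^2\ip{\xi}{y}\,d\nu(y),\qquad
  v(\xi):=\int\sin^2\ip{\xi}{y}\,d\nu(y).
\]
If $v>0$ almost everywhere, then $\mult{u/v}\le\beta(a,b)$.
\end{proposition}

\begin{proof}
We may assume that $\nu$ is a probability measure, so that $v\le1$. In Lemma
\ref{le:walk}, choose $y_1,\dots,y_n$ independently with law $\nu$, and let
$\alpha_0:=a$ and $\alpha_k:=\phi(y_k)$. The average of \eqref{eq:walk} is
\[
  a(1-v)^n+u\sum_{k=1}^n(1-v)^{n-k},
\]
which tends to $u/v$ almost everywhere as $n\to\infty$. All these symbols take
their values in $[a,b]$, so (P) applies.
\end{proof}

\begin{proposition}\label{pr:upper}
{\rm(i)} If $A$ is symmetric with extreme eigenvalues
$\lambda_{\min}<\lambda_{\max}$, then
$\mult{m_A}\le\beta(\lambda_{\min},\lambda_{\max})$.

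{\rm(ii)} For every homogeneous symbol $m\in C^\infty(\real^d\setminus\{0\})$ there
is a constant $c(m)$, depending only on $m$, such that
$\mult{m}\le c(m)\umd_p(S)$.
\end{proposition}

\begin{proof}
(i) Let $\theta_1,\dots,\theta_d$ be an orthonormal basis with
$A\theta_j=\lambda_j\theta_j$. For $t>0$ apply Proposition \ref{pr:ratio} with
$\nu=\sum_j\delta_{t\theta_j}$ and $\phi(t\theta_j)=\lambda_j$. The denominator
vanishes only on a countable set, and for $\xi\ne0$
\[
  \frac{\sum_j\lambda_j\sin^2(t\ip{\xi}{\theta_j})}
       {\sum_j\sin^2(t\ip{\xi}{\theta_j})}
  \longrightarrow m_A(\xi)\qquad\text{as }t\to0.
\]
Now use (P).

(ii) Fix a real $\psi\in C_c^\infty(0,\infty)$ with $\int_0^\infty\psi(1/s)\,ds=1$.
Define a real, even Schwartz function $K$ by $\hat K(2\xi):=-2m(\xi)\psi(|\xi|)$.
Since $\hat K(0)=0$ and $2\sin^2t=1-\cos2t$,
\[
  \int_{\real^d}\sin^2\ip{\xi}{z}\,K(z)\,dz=m(\xi)\psi(|\xi|).
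\]
For $y\ne0$ let
\[
  \phi(y):=|y|^{d+1}\int_0^\infty K(sy)\,s^d\,ds
          =\int_0^\infty K\Big(s\frac{y}{|y|}\Big)s^d\,ds.
\]
This function is bounded, and it remains so if $K$ is replaced by $|K|$. By
rotation and scaling,
\[
  \int_{\real^d}\sin^2\ip{\xi}{y}\,\frac{dy}{|y|^{d+1}}=\kappa|\xi|
  \qquad\text{with }\kappa=\kappa(d)\in(0,\infty).
\]
Hence Fubini's theorem applies, and the substitution $z=sy$ gives, for $\xi\ne0$,
\begin{align*}
  \int_{\real^d}\phi(y)\sin^2\ip{\xi}{y}\,\frac{dy}{|y|^{d+1}}
  &=\int_0^\infty\!\!\int_{\real^d}\sin^2\ip{\xi/s}{z}\,K(z)\,dz\,ds\\
  &=m(\xi)\int_0^\infty\psi(|\xi|/s)\,ds=|\xi|\,m(\xi).
\end{align*}
Therefore $m$ is the pointwise limit, as $\delta\to0$, of the quotients $u/v$
formed with the function $\kappa\phi$ and the finite measures
$\mathbf 1_{\{|y|>\delta\}}|y|^{-d-1}dy$. Choose $c(m)>0$ with
$|\kappa\phi|\le c(m)$. Proposition \ref{pr:ratio} and (P) yield
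$\mult{m}\le\beta(-c(m),c(m))=c(m)\umd_p(S)$.
\end{proof}

We turn to the lower bound. Let $Q:=[0,1)^d$, and let $r$ be the $1$-periodic
function equal to $1$ on $[0,\frac12)$ and to $-1$ on $[\frac12,1)$. For integers
$N\ge0$ put $r_{N,j}(x):=r(2^Nx_j)$. These functions record the binary digits of
the coordinates of $x$, so on $Q$ they are independent symmetric signs.

\begin{lemma}\label{le:oscillation}
Let $m$ be a homogeneous symbol which is continuous on $\real^d\setminus\{0\}$, and
let $g$ be a bounded measurable scalar function vanishing outside $Q$. Then
\[
  \lim_{N\to\infty}\big\|T_m(g\,r_{N,j})-m(e_j)\,g\,r_{N,j}\big\|_{L^2(\real^d)}=0
  \qquad(j=1,\dots,d).
\]
\end{lemma}

\begin{proof}
Let $R:=T_m-m(e_j)\mathrm{Id}$. For real $t\ne0$ we have
$m(\xi+te_j)=m(e_j+\xi/t)$, because $m$ is even and homogeneous. By Plancherel's
theorem and dominated convergence,
\[
  \|R(g\,e^{itx_j})\|_{L^2}^2
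  =(2\pi)^{-d}\int_{\real^d}|m(e_j+\xi/t)-m(e_j)|^2\,|\hat g(\xi)|^2\,d\xi
  \longrightarrow0
\]
as $|t|\to\infty$. So the assertion holds if $r$ is replaced by a $1$-periodic
trigonometric polynomial $P$ without constant term. Such polynomials approximate
$r$ in $L^2(0,1)$, and for every $N$
\[
  \big\|R\big(g\cdot(r-P)(2^Nx_j)\big)\big\|_{L^2}
  \le2\|m\|_\infty\|g\|_\infty\|r-P\|_{L^2(0,1)}.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr:lower}
Let $m$ be a homogeneous symbol which is continuous on $\real^d\setminus\{0\}$,
with minimum $a$ and maximum $b>a$ there. Then $\beta(a,b)\le\mult{m}$.
\end{proposition}

\begin{proof}
Points at which $m$ takes the values $a$ and $b$ are linearly independent, since
$m$ is even and homogeneous. By \eqref{eq:linear} we may thus assume that
$m(e_1)=a$ and $m(e_2)=b$. Fix a Walsh-Paley difference sequence
$D_k=\vare_kd_k(\vare_1,\dots,\vare_{k-1})$, coefficients $\alpha_k=m(e_{j_k})$
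with $j_k\in\{1,2\}$, and $\delta>0$.

We choose $N_1<\dots<N_n$ one after the other, and write $\rho_k:=r_{N_k,j_k}$.
Once $N_1,\dots,N_{k-1}$ are fixed,
$g_k:=\mathbf 1_Q\,d_k(\rho_1,\dots,\rho_{k-1})$ is a fixed simple function. Lemma
\ref{le:oscillation}, applied to the indicators of its level sets in $Q$, provides
$N_k$ with
\[
  \|(T_m\otimes S)(g_k\rho_k)-\alpha_kSg_k\rho_k\|_{L^2_Y}\le\delta/n.
\]
Let $f:=\sum_kg_k\rho_k$, $h:=\sum_k\alpha_kSg_k\rho_k$ and
$\tilde h:=(T_m\otimes S)f$. Then $\int_Q\|h-\tilde h\|\,dx\le\delta$. The
functions $f$ and $h$ vanish outside $Q$, and on $Q$ they are distributed as
$\sum_kD_k$ and $\sum_k\alpha_kSD_k$, respectively. In particular $\|h\|\le H$
with $H$ independent of $\delta$. Convexity of $t\mapsto t^p$ gives the pointwise
bound $\|h\|^p\le\|\tilde h\|^p+pH^{p-1}\|h-\tilde h\|$. Integrating it over $Q$,
we get
\[
  \Big\|\sum_{k=1}^n\alpha_kSD_k\Big\|_{L^p_Y}^p
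  \le\mult{m}^p\,\Big\|\sum_{k=1}^nD_k\Big\|_{L^p_X}^p+pH^{p-1}\delta.
\]
Let $\delta\to0$.
\end{proof}

The last step concerns the stochastic integrals. It is independent of the
preceding ones.

\begin{proposition}\label{pr:ito}
If $A$ is symmetric with extreme eigenvalues $\lambda_{\min}<\lambda_{\max}$, then
$\ito{A}=\beta(\lambda_{\min},\lambda_{\max})$.
\end{proposition}

\begin{proof}
Write $A=O^T\Lambda O$ with $O$ orthogonal and $\Lambda$ diagonal. Then $OW$ is a
standard Brownian motion with the same filtration, and $U\mapsto OU$ is a bijection
of the admissible processes. Replacing $(A,W,U)$ by $(\Lambda,OW,OU)$ changes
neither of the two integrals. So we may assume that
$A=\diag(\lambda_1,\dots,\lambda_d)$. Put
$\beta:=\beta(\lambda_{\min},\lambda_{\max})$.

\smallskip
\emph{The inequality $\ito{A}\le\beta$.} Suppose first that $U$ is bounded and
equal to an $\mathcal F_{t_{j-1}}$-measurable variable on each interval
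$(t_{j-1},t_j]$ of a partition of $[0,T]$. List the paths
$(W^i_t-W^i_{t_{j-1}})_{t\in[t_{j-1},t_j]}$ as $\gamma_1,\dots,\gamma_n$, ordered
first by $j$ and then by $i$. They are independent and symmetric, and those from
the first $j-1$ intervals generate $\mathcal F_{t_{j-1}}$ up to null sets. If
$\ell(\gamma)$ denotes the final value of a path $\gamma$, then almost surely
\begin{align*}
  I(U)&=\sum_{k=1}^n\ell(\gamma_k)\,u_k(\gamma_1,\dots,\gamma_{k-1}),\\
  I_A(SU)&=\sum_{k=1}^n\alpha_k\,\ell(\gamma_k)\,Su_k(\gamma_1,\dots,\gamma_{k-1}),
\end{align*}
with bounded Borel functions $u_k$ and constants
$\alpha_k\in\{\lambda_1,\dots,\lambda_d\}$. The laws of these sums do not change if
each $\gamma_k$ is replaced by $\vare_k\gamma_k$, with signs independent of $W$.
For fixed paths,
\[
  \vare_k\,\ell(\gamma_k)\,u_k(\vare_1\gamma_1,\dots,\vare_{k-1}\gamma_{k-1}),
  \qquad k=1,\dots,n,
\]
is a Walsh-Paley difference sequence. Raising \eqref{eq:beta} to the power $p$ and
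integrating over the paths gives $\|I_A(SU)\|_{L^p_Y}\le\beta\|I(U)\|_{L^p_X}$.

Now let $U$ be admissible with $I(U)\in L^p_X$, and let $X_0\subseteq X$ be a
finite-dimensional subspace containing the values of all $U^i$. Apply
\eqref{eq:bdg} to the coordinates in a basis of $X_0$. This shows that $U$ belongs
to $\mathcal H:=L^p(\Omega;L^2(0,T;X_0^d))$, and that both integrals depend
continuously, in $L^p$, on the integrand in $\mathcal H$. Truncate $U^i$ to
$U^i\min\{1,L/\|U^i\|\}$, and then replace the truncated process on each
$(t_{j-1},t_j]$ by its value at $t_{j-1}$. By left-continuity and dominated
convergence, these step processes converge to $U$ in $\mathcal H$ if first the mesh
tends to $0$ and then $L\to\infty$. So the inequality holds for $U$.

\smallskip
\emph{The inequality $\beta\le\ito{A}$.} Fix
$D_k=\vare_kd_k(\vare_1,\dots,\vare_{k-1})$ and coefficients
$\alpha_k=\lambda_{i_k}\in\{\lambda_{\min},\lambda_{\max}\}$. Let $\tau_0:=0$ and
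\[
  \tau_k:=\inf\{t>\tau_{k-1}:|W^{i_k}_t-W^{i_k}_{\tau_{k-1}}|=1\},\qquad
  \rho_k:=W^{i_k}_{\tau_k}-W^{i_k}_{\tau_{k-1}}.
\]
The $\tau_k$ are almost surely finite, and by the strong Markov property the
$\rho_k$ are independent symmetric signs. The process
\[
  U^i_t:=\sum_{k:\,i_k=i}\mathbf 1_{(\tau_{k-1},\tau_k]}(t)\,
  d_k(\rho_1,\dots,\rho_{k-1})
\]
is admissible, and
\[
  I(U)=\sum_{k=1}^n\big(W^{i_k}_{\tau_k\wedge T}-W^{i_k}_{\tau_{k-1}\wedge T}\big)\,
  d_k(\rho_1,\dots,\rho_{k-1}).
\]
The integral $I_A(SU)$ is the same sum with $\alpha_kSd_k$ in place of $d_k$. The
increments are bounded by $1$ and tend to $\rho_k$ as $T\to\infty$. In the limit we
obtain \eqref{eq:beta} with $c=\ito{A}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}]
Propositions \ref{pr:upper}(i), \ref{pr:lower} and \ref{pr:ito} show that, in any
dimension $d\ge2$ and for every symmetric $A$ with
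$\lambda_{\min}<\lambda_{\max}$,
\begin{equation}\label{eq:exact}
  \mult{m_A}=\beta(\lambda_{\min},\lambda_{\max})=\ito{A}.
\end{equation}
The matrices $A_{\rm s}$ and $\diag(1,-1,\dots,-1)$ have extreme eigenvalues
$\pm1$, which gives the two equalities of the theorem. From \eqref{eq:compare},
\eqref{eq:exact} and Propositions \ref{pr:upper}(ii) and \ref{pr:lower} we further
get
\begin{gather*}
  \tfrac12(\max m-\min m)\,\umd_p(S)\le\mult{m}\le c(m)\,\umd_p(S),\\
  \tfrac12(\lambda_{\max}-\lambda_{\min})\,\umd_p(S)\le\ito{A}
  \le\max\{|\lambda_{\min}|,|\lambda_{\max}|\}\,\umd_p(S).
\end{gather*}
The four constants are positive and depend only on $m$ and $A$, so the two
equivalences follow.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:intro}]
Both matrices in \eqref{eq:matrices} have the eigenvalues $\pm1$. Apply the first
equality in \eqref{eq:exact} with $S=\mathrm{Id}_X$.
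\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Additional remarks}\label{se:remarks}

Brownian motion and \eqref{eq:bdg} enter only in Proposition \ref{pr:ito}, whose
statement is about stochastic integrals. Theorem \ref{th:intro} and the assertions
of Theorem \ref{th:main} on multipliers do not depend on it. The first equality in
\eqref{eq:exact} is known for the identity of $\real$ \cite{BO} and for the
identity of a UMD-space \cite{Y2}; here it is obtained for all operators $S$ at no
extra cost.

The role of parity is visible in both halves of the proof. The symbols
\eqref{eq:walk} are always even, and Lemma \ref{le:oscillation} needs the
frequencies $te_j$ and $-te_j$ to meet the same value of $m$. This is not a defect
of the method. Non-zero smooth odd homogeneous multipliers are linearly equivalent
to the Hilbert transform \cite[Theorem 4.1]{GMS}, and by \cite{LN} the norm of the
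latter admits no linear comparison with the UMD-constant in either direction.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
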